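\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{aspt}{Assumption}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ts}{\theta^\star}
\newcommand{\tb}{\overline\theta}
\newcommand{\that}{\widehat\theta}
\newcommand{\Lt}{\widetilde\Lambda}
\newcommand{\err}{\mathrm{err}}
\allowdisplaybreaks

\title{The Exploration Threshold for Statistical Inference with LinUCB}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Tan and Wei proved a central limit theorem for LinUCB on the unit ball of $\R^d$, assuming that the exploration parameter $\beta$ is polylogarithmic in the horizon $T$ and satisfies $\beta\gg d^2\sqrt{d+\log\log T}$. We find the sharp condition. Suppose that the noise is Gaussian, ties are broken symmetrically, and $\beta\to\infty$. Then $k$ contrasts of the estimator are jointly asymptotically normal with their normalization, at all horizons beyond a polynomial burn-in, if and only if $\beta\gg\sqrt k$. The ambient dimension does not enter the threshold: one contrast needs only $\beta\to\infty$, and the whole vector needs $\beta\gg\sqrt d$. The obstruction is a set of outlying eigenvalues of the design, created by the motion of the estimate itself. The classical Wald ellipsoid is unaffected by them and is asymptotically exact for every diverging $\beta$. For general sub-Gaussian martingale noise and arbitrary tie-breaking, we prove the limit theorem under $\beta\gg d^{3/2}$, which contains the earlier result.
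\end{abstract}

\tableofcontents

\section{Introduction}

A bandit algorithm chooses each measurement after seeing the previous ones, so least squares applied to its data need not behave as fixed-design theory predicts. The usual way to recover Gaussian limits is to show that the design is \emph{stable}, meaning close to a deterministic matrix \citep{lai1982}. For optimistic algorithms this is done by taking the exploration bonus so large that the noise has almost no influence on what is played. A larger bonus eventually costs regret, so it matters how much of it is needed.

We examine this for LinUCB \citep{li2010,abbasi2011} in the linear bandit
\begin{equation}\label{eq:model}
r_t=\langle a_t,\ts\rangle+\epsilon_t,\qquad a_t\in\R^d,\quad \|a_t\|\le1,\quad\|\ts\|=1 .
\end{equation}
The algorithm has one tuning parameter $\beta$, which multiplies the bonus. Our question is the following.

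\begin{center}
\emph{How large must $\beta$ be for the LinUCB estimator to be asymptotically normal?}
\end{center}

\subsection{Prior art}

Our starting point is Theorem 1 of \citet{fan2025}. Let $\that_T$ be the ridge estimate rescaled to unit length, and let the columns of $U\in\R^{d\times(d-1)}$ be an orthonormal basis of $(\ts)^\perp$. They show that
\begin{equation}\label{eq:ftw}
\sqrt{n_T}\;U^\top(\that_T-\ts)\xrightarrow{d}\mathcal N(0,\sigma^2I_{d-1}),\qquad n_t:=\beta\sqrt{\frac{2t}{d+1}},
\end{equation}
provided that
\begin{equation}\label{eq:ftwcond}
\beta\gg d^2\big(\sigma\sqrt{d+\log\log T}+1\big),\qquad \beta=O(\mathrm{poly}\log T).
\end{equation}
The standard tuning $\beta\asymp\sqrt{d\log T}$ meets \eqref{eq:ftwcond} only when $d\ll(\log T)^{1/4}$. \citet{shen2026} obtain efficient inference for scalar targets under LinUCB. They rely on the spectral results of \citet{fan2025} and assume a lower bound on $\beta$ of the same order.

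Much less exploration suffices for the design to grow. \citet{benyahmed2026} prove, for the version of LinUCB without rescaling and for every $\beta>0$, that its smallest eigenvalue is at least of order $\beta\sqrt{t/d}$, up to iterated logarithms. They do not derive a limit law. We know of no earlier limit theorem for this model with the correct dependence on the dimension, and of no matching negative result.

\subsection{Our contributions}

\begin{itemize}
\item \textbf{A sharp threshold.} For Gaussian noise and $\beta\to\infty$, Theorem~\ref{thm:main} shows that \eqref{eq:ftw} holds for $k$ contrasts, uniformly over convex sets and long horizons, exactly when $\beta\gg\sqrt k$. For the whole vector this lowers the power of $d$ in \eqref{eq:ftwcond} from $5/2$ to the optimal $1/2$. For finitely many contrasts it removes $d$ from the condition.
\item \textbf{Confidence sets.} The spherical set of \citet{fan2025} is asymptotically exact when $\beta\gg\sqrt d$. The Wald ellipsoid around the ridge estimate is asymptotically exact whenever $\beta\to\infty$ (Corollary~\ref{cor:sets}).
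\item \textbf{General noise.} Under the noise assumption of \citet{fan2025} and any tie-breaking rule, Theorem~\ref{thm:general} replaces \eqref{eq:ftwcond} by $d^{3/2}\ll\beta\ll\sqrt T/(d^{5/2}\log^4T)$.
\item \textbf{The design.} For general noise, we show that $n_T\tr\Lambda_T^{-1}$ differs from $d-1$ by $O_p(1+d/\beta)$, where $\Lambda_T$ is the design matrix. The order $d/\beta$ is attained when it diverges (Theorem~\ref{thm:design} and Proposition~\ref{prop:lower}).
\end{itemize}

\subsection{Other related works}

\paragraph{Stability and inference for bandits.} Stability of UCB with finitely many arms is studied by \citet{kalvit2021}, \citet{khamaru2024} and \citet{han2024}. \citet{liu2026} prove asymptotic normality for LinUCB in a small-gap regime. Growth of the design on curved action sets is also treated by \citet{banerjee2023} and \citet{guclu2026}. When stability fails, one can debias the estimator \citep{deshpande2018}.

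\paragraph{Sources of the techniques.} That Bayesian and frequentist probabilities agree for equivariant procedures is an idea of \citet{pitman1939} and \citet{hora1966}. Identifying a limit law from the fact that likelihood ratios have mean one comes from Le Cam's theory \citep{lecam2000}. Lemma~\ref{lem:kkt}(i) is a form of the trust-region optimality condition \citep{more1983}. Its lower bound on the bonus appears, up to constants, in \citet{benyahmed2026}. They also use a level-dependent spectral potential. Theirs discounts the large eigenvalues, whereas ours measures them.

\subsection{Organization and notation}

\paragraph{Paper organization.} Section~\ref{sec:prelim} defines the algorithm, Section~\ref{sec:main} states the main results, and Section~\ref{sec:design} describes the design. Section~\ref{sec:conclusion} lists what remains open. All proofs are in the appendices.

\paragraph{Notation.} We put $m=d-1$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|x\|_A^2=x^\top Ax$. We write $d_K$ for Kolmogorov distance and $f\gg g$ for $f/g\to\infty$. Limits are taken along arbitrary sequences of problems with $T\to\infty$. The noise scales $\sigma,\bar\sigma$ are fixed, and everything else may vary. Constants $c,C$ may depend on $\sigma,\bar\sigma$, uniformly over compact subsets of $(0,\infty)$, but not on $d,\beta,T$.

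\section{Preliminaries}\label{sec:prelim}

\subsection{The LinUCB algorithm}

We use the algorithm exactly as in \citet{fan2025}. Put
\[
\Lambda_t=I_d+\sum_{s\le t}a_sa_s^\top,\qquad \tb_t=\Lambda_t^{-1}\sum_{s\le t}a_sr_s,\qquad \that_t=\tb_t/\|\tb_t\|,
\]
with $\that_t=0$ if $\tb_t=0$. The next action is
\begin{equation}\label{eq:ucb}
a_{t+1}\in\arg\max_{\|a\|\le1}\ \langle a,\that_t\rangle+\beta\|a\|_{\Lambda_t^{-1}} .
\end{equation}
The parameter $\beta$ is constant within a run, so a run can be continued past time $T$. The eigenvalues of $\Lambda_t$ are $\lambda_{t,1}\ge\dots\ge\lambda_{t,d}=:\ell_t$, and the projected design is $\Lt_t=U^\top\Lambda_tU$.

\subsection{Asymptotic normality in growing dimension}

A \emph{contrast matrix} is a deterministic $V\in\R^{d\times k}$, $1\le k\le d-1$, with $V^\top V=I_k$ and $V^\top\ts=0$. Since $k$ may grow, we measure the error in \eqref{eq:ftw} by
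\[
\err_t(V)=\sup_{K\subset\R^k\text{ convex}}\Big|\mathbb P\big(\sqrt{n_t}\,V^\top(\that_t-\ts)\in K\big)-\mathcal N(0,\sigma^2I_k)(K)\Big| .
\]
For fixed $d$, statement \eqref{eq:ftw} is equivalent to $\err_T(U)\to0$.

\section{Main results}\label{sec:main}

\subsection{Assumptions}

The model \eqref{eq:model}, with $d\ge2$, is in force throughout. Let $\F_t$ be generated by the first $t$ rounds and $a_{t+1}$.

\begin{aspt}[Sub-Gaussian noise]\label{as:noise}
Given $\F_t$, the variable $\epsilon_{t+1}$ has mean zero and variance $\sigma^2$, and $\E[e^{x\epsilon_{t+1}}\mid\F_t]\le e^{\bar\sigma^2x^2/2}$ for all real $x$.
\end{aspt}

The case $\bar\sigma=\sigma$ is the assumption of \citet{fan2025}.

\begin{aspt}[Tuning and horizon]\label{as:horizon}
$\beta\to\infty$ and $T\gg(\beta^2d^3+d^7/\beta^6)\log^8T$.
\end{aspt}

This follows from \eqref{eq:ftwcond}, and it allows $\beta$ to diverge arbitrarily slowly. The last assumption is used only in Theorem~\ref{thm:main} and Corollary~\ref{cor:sets}.

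\begin{aspt}[Gaussian noise and symmetric ties]\label{as:gauss}
Given $\F_t$, $\epsilon_{t+1}\sim\mathcal N(0,\sigma^2)$. Ties in \eqref{eq:ucb} are broken by taking the maximizer with the largest inner product with a fresh standard Gaussian vector.
\end{aspt}

\subsection{Main theorems: the threshold and confidence sets}

\begin{thm}[Exploration threshold]\label{thm:main}
Under Assumptions~\ref{as:horizon} and~\ref{as:gauss}, for any contrast matrices $V\in\R^{d\times k}$,
\[
\sup_{t\ge T}\ \err_t(V)\longrightarrow0\qquad\text{if and only if}\qquad \beta/\sqrt k\longrightarrow\infty .
\]
\end{thm}

For confidence sets, put $\widehat\sigma^2=T^{-1}\sum_{t\le T}(r_t-a_t^\top\tb_T)^2$ and let $\chi^2_{j,1-\delta}$ be the $(1-\delta)$-quantile of $\chi^2_j$.

\begin{cor}[Confidence sets]\label{cor:sets}
Under Assumptions~\ref{as:horizon} and~\ref{as:gauss}, for fixed $\delta\in(0,1)$, the ellipsoid
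\[
\big\{\theta:\ \|\tb_T-\theta\|_{\Lambda_T}^2\le\widehat\sigma^2\chi^2_{d,1-\delta}\big\}
\]
contains $\ts$ with probability tending to $1-\delta$. If $\beta\gg\sqrt d$, the same holds for
\[
\big\{\theta:\ \|\theta\|=1,\ n_T\|\that_T-\theta\|^2\le\widehat\sigma^2\chi^2_{d-1,1-\delta}\big\}.
\]
\end{cor}

\begin{thm}[General noise]\label{thm:general}
Let Assumption~\ref{as:noise} hold, with any tie-breaking rule. Suppose that $\beta\gg d^{3/2}$ and $T\gg\beta^2d^5\log^8T$. Then for fixed $k$ and any contrast matrices $V\in\R^{d\times k}$,
\[
\sqrt{n_T}\,V^\top(\that_T-\ts)\xrightarrow{d}\mathcal N(0,\sigma^2I_k).
\]
In particular, for fixed $d$, \eqref{eq:ftw} holds whenever $1\ll\beta\ll\sqrt T/\log^4T$.
\end{thm}

\paragraph{The standard tuning is enough.} Take $\beta\asymp\sqrt{d\log T}$ under Assumption~\ref{as:gauss}. Theorem~\ref{thm:main} then gives joint normality of all $d-1$ coordinates whenever $d^4\log^9T\ll T$. No exploration has to be added for the sake of inference.

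\paragraph{Inference without optimism.} If $1\ll\beta\ll\sqrt d$, Corollary~\ref{cor:sets} shows that $\|\tb_T-\ts\|_{\Lambda_T}$ is about $\sigma\sqrt d$. The ellipsoid of radius $\beta$ around $\tb_T$ therefore misses $\ts$ with probability tending to one. Even so, every family of $o(\beta^2)$ contrasts obeys \eqref{eq:ftw}.

\subsection{Technical overview}

\paragraph{Bulk and outliers.} Each action is a multiple of the current estimate plus an exploratory part. The exploratory parts keep most eigenvalues near $n_t$. The estimate wanders, and the slow Fourier modes of its path lift some eigenvalues above this level. We measure the effect through
\[
\nu=d/\beta,\qquad Y_t=n_t\tr\Lambda_t^{-1}-(d-1).
\]
Finite-horizon errors are measured by $\omega_t=t_0/n_t$, where $t_0$ is the least power of two that is at least $(\beta^2d+d^3/\beta^2)\log^4T$. The horizon condition in Assumption~\ref{as:horizon} says that $\omega_T\to0$.

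\begin{thm}[Spectrum of the design]\label{thm:design}
Under Assumptions~\ref{as:noise} and~\ref{as:horizon}, $\ell_T/n_T\to1$ in probability, and
\[
|Y_T|+\|n_T\Lambda_T^{-1}-I_d\|_F^2=O_p(1+\nu),\qquad
\max_{i\ge2}\Big(\frac{n_T}{\lambda_{T,i}}-1\Big)^2=O_p(\nu^2+\omega_T)+o_p(1/d).
\]
\end{thm}

\paragraph{From the design to the estimator.} When $\beta\gg d^{3/2}$, the outliers are small enough for the martingale central limit theorem to apply. For smaller $\beta$ we must exclude an alignment of the error with the random outlying directions. Rotational symmetry lets us draw $\ts$ uniformly from the sphere, and its posterior is then a Gaussian conditioned on the sphere. In high dimension this conditioning is not negligible. We handle it by comparing spheres of nearby radii.

\paragraph{Where $\sqrt k$ comes from.} The outliers multiply the squared error by about $1+Y_T/m$, a relative change of order $1/\beta$. A $k$-dimensional Gaussian is sensitive to relative changes in variance of order $k^{-1/2}$. The two orders meet at $\beta\asymp\sqrt k$.

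\section{Evolution of the cumulative covariance}\label{sec:design}

This section uses only Assumptions~\ref{as:noise} and~\ref{as:horizon}. At time $t$, with $a=a_{t+1}$ and the index suppressed, define
\begin{gather*}
h=\that_t,\quad \zeta=\tb_t-\ts,\quad W=\|\zeta\|_\Lambda^2,\quad v=\Lambda^{-1}a,\quad w=\|a\|_{\Lambda^{-1}},\quad e=a^\top\zeta,\\
\alpha=h^\top\Lambda^{-1}h,\quad b=h^\top v,\quad \rho=h^\top a+\beta w,\quad \hat b=b-\frac1{\rho(t+1)},\quad X=\frac{n_t}{\ell_t}.
\end{gather*}
Also put $\nu_*=\min(\nu,\nu^2)$, $\cE_t=\nu_*+\omega_t$ and $\mathcal I_t=[\max(t_0,t/2),t)$.

Fix $\delta\in(0,1)$. We write $\psi_t$ for any envelope $C(1+\log(2T/t))^C$, where $C$ may depend on $\delta$ and may change from line to line. Thus $\psi_t$ is bounded when $t\asymp T$. \emph{For all large $T$, Propositions~\ref{prop:crude}--\ref{prop:level} hold on one event of probability at least $1-\delta$.}

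\paragraph{Orders of magnitude.} The cost of the wandering is
\[
\Gamma_t(K)=\log\det\Big(I+K^{-1}\sum_{t_0\le s<t}\zeta_s\zeta_s^\top\Big).
\]
At $K=n_t$, a trace bound would give order $\nu^2$. The regularity of the path reduces this to $\nu_*$.

\begin{prop}\label{prop:crude}
For $t_0\le t\le T$ we have $\ell_t\ge n_t/\psi_t$, and $\ell_t\le\psi_tn_t$ if $\omega_t\le d$. Moreover,
\[
W_t+\sum_{s\in\mathcal I_t}(w_s^2+e_s^2)+\log\det(\Lt_t/\ell_t)\le\psi_td,\qquad
\tr\Lt_t\le\psi_t\frac{t\omega_t}{d},\qquad \Gamma_t(n_t)\le\psi_t\nu_* .
\]
\end{prop}

\paragraph{Creation of outliers.} The quantity $\hat b\ge0$ controls how much information the next action adds to eigenvalues that are already above the bulk, apart from the leading one.

\begin{prop}\label{prop:overlap}
For $t_0\le t\le T$,
\[
\big((t+1)\alpha_t-1\big)+\sum_{s\in\mathcal I_t}(\hat b_s+s\hat b_s^2)\le\psi_t(\nu^2+\omega_t),\qquad \sum_{s\in\mathcal I_t}\hat b_s\le\psi_t\cE_t .
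\]
\end{prop}

\paragraph{Mass of the outliers.} Let $\phi(x)=\log x+1/x-1$ and $\Phi_t=\sum_{i\ge2}\phi(\lambda_{t,i}/\ell_t)$.

\begin{prop}\label{prop:mass}
For $t_0\le t\le T$, $\Phi_t\le\psi_t\cE_t$.
\end{prop}

In particular, only $O_p(1+d/\beta)$ eigenvalues of $\Lambda_T$ exceed $2\ell_T$.

\paragraph{Level of the bulk.} With the outliers under control, we can locate the remaining eigenvalues.

\begin{prop}\label{prop:level}
For $T/2\le t\le T$, with $C$ depending on $\delta$,
\[
(X_t-1)^2\le C\Big(\frac{\cE_T}{d}+\frac1{d^2}\Big),\qquad
|Y_t|+\|n_t\Lambda_t^{-1}-I\|_F^2+\Big|\log\frac{\det\Lambda_t}{t\,n_t^m}\Big|\le C(1+\nu).
\]
If $d$ is bounded, then $X_T\to1$.
\end{prop}

\paragraph{The outliers cannot be avoided.} The last result shows that $Y_t$ is negative and of order $\nu$ on average over time.

\begin{prop}\label{prop:lower}
Suppose that $\nu\to\infty$. There are $c>0$ and constants $M_\delta$ with the following property. For every fixed $\delta\in(0,1)$, every fixed integer $J\ge1$ and all large $T$, there is a random variable $\Xi\in[0,1]$ with $\E\Xi\ge c$ such that
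\[
\mathbb P\Big(\frac1J\sum_{T\le t<2^JT}\frac{Y_t}{\nu t}\le-c\,\Xi+\frac{M_\delta}J\Big)\ge1-\delta .
\]
\end{prop}

\section{Conclusion and future work}\label{sec:conclusion}

For Gaussian noise, the exploration that LinUCB needs for the limit law \eqref{eq:ftw} is set by the number of contrasts examined together. Several questions remain open.

Our estimates for the design hold for general noise, but the sharp passage to the estimator uses Assumption~\ref{as:gauss}. We have not proved the threshold $\sqrt k$ without it, and we do not claim that the exponent $3/2$ in Theorem~\ref{thm:general} is optimal. The negative half of Theorem~\ref{thm:main} finds a failure at some horizon within a constant factor of $T$, not at every horizon. We do not treat bounded $\beta$, give a Berry--Esseen rate, or optimize the powers of $d$ in Assumption~\ref{as:horizon}.

\appendix

\section{Technical preparations}

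\subsection{Recursions and scales}

At a fixed time $t$ we write $\tau=t+1$ and $\epsilon=\epsilon_{t+1}$, and a subscript $+$ denotes time $t+1$. With $\kappa=(\epsilon-e)/(1+w^2)$, the rank-one update formulas give
\begin{equation}\label{eq:rec}
\begin{gathered}
\Lambda_+^{-1}=\Lambda^{-1}-\frac{vv^\top}{1+w^2},\qquad \det\Lambda_+=(1+w^2)\det\Lambda,\\
\tb_+=\tb+\kappa v,\qquad W_+-W=\frac{\epsilon^2w^2+2\epsilon e-e^2}{1+w^2}.
\end{gathered}
\end{equation}
Actions have unit length. Each eigenvalue increases by an amount in $[0,1]$ per round, and
\[
t/d\le\lambda_{t,1}\le\tau,\qquad 1/\tau\le w^2\le1/\ell\le1,\qquad \ell\|v\|^2\le w^2,\qquad b^2\le\alpha w^2 .
\]
With $\eta_t=\sum_{s\le t}a_s\epsilon_s$ we have $\Lambda_t\zeta_t=\eta_t-\ts$. We use freely the interlacing inequality $\lambda_{i+1}(\Lambda)\le\lambda_i(\Lt)$ and the subadditivity of $A\mapsto\log\det(I+A)$ on positive semidefinite matrices.

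Since $t_0\ge\max(\beta^2d,d^2)\log^4T$, for large $T$ and $t\ge t_0$ we have
\begin{equation}\label{eq:scales}
\frac{td}{n_t^2}\le\nu^2,\qquad \omega_{t_0}>d,\qquad
\max\Big\{\frac{\beta^2}{n_t},\frac d{n_t},\frac{n_t}t,\frac{t_0}t,\beta\sqrt{\frac dt}\Big\}\le\frac{\omega_t}d,\qquad
\sqrt{\frac d{n_t}}\le\nu^2+\omega_t .
\end{equation}
Envelopes are closed under products, and $\sum_{2^p\le t}\psi_{2^p}(2^p/t)^\gamma\le\psi_t$ for each fixed $\gamma>0$.

\subsection{Auxiliary lemmas}

The following lemmas are proved in Appendix~\ref{app:aux}. Put $\mu=\beta/(\rho w)$.

\begin{lem}[Structure of the action]\label{lem:kkt}
\leavevmode
\begin{enumerate}
\item[(i)] $a=h/\rho+\mu v$, $\mu\le\ell$, $\mu^2\|v\|^2\le\beta w/\rho$, and $w\ge\beta/(\ell+\beta^2)$.
\end{enumerate}
If $h\ne0$, then $1\le\rho\le1+\beta w$ and the following also hold.
\begin{enumerate}
\item[(ii)] $w^2=b/\rho+\mu\|v\|^2$, $\ 1/\lambda_{t,1}\le\alpha\le\rho b$, $\ \hat b\ge0$, and $w^2\le\beta^2/\ell^2+2b$.
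\item[(iii)] $(b-\alpha)_+\le\ell\,h^\top\Lambda^{-1}v\le\min\{b,\ \hat b+b\ell/\tau\}$ and $0\le h^\top\Lambda^{-1}(I-\ell\Lambda^{-1})v\le\alpha/\ell$.
\item[(iv)] $(1-\mu/\ell)(w^2-1/\tau)\le\hat b+\beta w/\tau$.
\end{enumerate}
\end{lem}

\begin{lem}[Large eigenvalues come from the path]\label{lem:dom}
For all $t$, $\ \Lambda_t\preceq9\ell_tI+2\sum_{s<t}h_sh_s^\top$.
\end{lem}

\begin{lem}[Concentration]\label{lem:conc}
Under Assumption~\ref{as:noise}, each of the following holds for all $t$ simultaneously, with probability at least $1-e^{-x}$.
\begin{enumerate}
\item[(i)] For deterministic $\Sigma\succ0$ and $\Sigma_t=\Sigma+\sum_{s\le t}a_sa_s^\top$: $\ \|\eta_t\|^2_{\Sigma_t^{-1}}\le\bar\sigma^2\big(\log\frac{\det\Sigma_t}{\det\Sigma}+2x\big)$.
\item[(ii)] For $\F_s$-measurable $g_s$: $\ \sum_{s<t}g_s\epsilon_{s+1}\le\frac14\sum_{s<t}g_s^2+2\bar\sigma^2x$.
\item[(iii)] For $\F_s$-measurable $g_s\in[0,1]$: $\ \sum_{s<t}g_s\epsilon_{s+1}^2\le2\bar\sigma^2\sum_{s<t}g_s+4\bar\sigma^2x$.
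\end{enumerate}
\end{lem}

We also use the Hanson--Wright inequality \citep{rudelson2013}: for $\xi\sim\mathcal N(0,I_d)$ and symmetric $B$,
\begin{equation}\label{eq:hw}
\mathbb P\big(|\xi^\top B\xi-\tr B|>C(\|B\|_F\sqrt x+\|B\|x)\big)\le2e^{-x}.
\end{equation}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sets}}

Assumption~\ref{as:horizon} persists when the horizon is increased. For the positive direction it is therefore enough to prove $\err_T(V)\to0$ along arbitrary sequences. By passing to subsequences, we may assume that $d$ is constant or tends to infinity. For constant $d$, the condition $\beta\gg\sqrt k$ is automatic and Theorem~\ref{thm:general} applies. So let $d\to\infty$. We drop the index $T$ in Steps 1--5.

\paragraph{Step 1: reduction to the radius.}
Under Assumption~\ref{as:gauss}, an orthogonal transformation of $\ts$ transforms the actions in the same way and leaves the rewards unchanged, in law. Consider the transformations that fix $\ts$. They show that the direction of $U^\top\that$ is uniform and independent of all invariant statistics. Hence $V^\top\that$ is spherically symmetric, and
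\[
S:=n\|V^\top\that\|^2/\sigma^2=Q\,\mathsf B,\qquad Q:=n\|U^\top\that\|^2/\sigma^2 .
\]
Here $\mathsf B\sim\mathrm{Beta}(k/2,(m-k)/2)$ is independent of all invariant statistics, with $\mathsf B=1$ if $k=m$. Balls are convex, and a convex set meets each ray in an interval. Therefore
\begin{equation}\label{eq:radial}
d_K(S,\chi^2_k)\le\err_T(V)\le2\,d_K(S,\chi^2_k).
\end{equation}

\paragraph{Step 2: averaging over spheres.}
Let $\cH$ denote the data, and let $\varphi_\cH$ be the density of $\mathcal N(\tb,\sigma^2\Lambda^{-1})$. The likelihood ratio of a parameter $\theta\in\R^d$ to the parameter $0$ has the form
\[
\mathsf L(\theta)=\mathsf Z(\cH)\,e^{\|\theta\|^2/(2\sigma^2)}\varphi_\cH(\theta).
\]
Let $\Q_r$ be the joint law of $(\theta,\cH)$ when $\theta$ is uniform on the sphere of radius $r$. Put $\pi(r)=|\mathcal S^{d-1}|\,r^{d-1}e^{-r^2/(2\sigma^2)}$. Writing $\E_0$ for expectation under the parameter $0$ and $dS$ for surface measure, we have, for $F\ge0$,
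\begin{equation}\label{eq:key}
\pi(r)\,\E_{\Q_r}F=\E_0\Big[\mathsf Z\int_{\|\theta\|=r}F\,\varphi_\cH\,dS\Big].
\end{equation}
Define $\xi=\Lambda^{1/2}(\tb-\theta)/\sigma$ and $B=n\Lambda^{-1}-I$. Decompose
\[
\xi=z\,\frac{\Lambda^{-1/2}h}{\sqrt\alpha}+R\,\vartheta,
\]
where $R\ge0$ and $\vartheta$ is a unit vector orthogonal to $\Lambda^{-1/2}h$. Under $\varphi_\cH$, the variables $z,\vartheta,R^2$ are independent. They are standard normal, uniform and $\chi^2_m$, respectively.

Invariant statistics have the same law under $\Q_1$ as in our model. Dividing $\theta$, the rewards and $\sigma$ by $r$ changes neither the actions nor $\xi$. Thus $\Q_r$ is our model with noise level $\sigma/r$, and all our estimates also hold under $\Q_r$ when $r\to1$.

\paragraph{Step 3: rare Gaussian events remain rare.}
We claim that, for a large constant $C_1$, with $\Q_1$-probability tending to one,
\begin{equation}\label{eq:typical}
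\begin{gathered}
z^2\le C_1\log d,\qquad \big|\|\xi\|^2-d\big|\le C_1\sqrt{d\log d},\\
|\xi^\top B\xi-\tr B|\le C_1\big(\|B\|_F\sqrt{\log d}+\log d\big).
\end{gathered}
\end{equation}
Choose $M\to\infty$ with $M\le\sqrt d$ and $M\omega_T\to0$. Let $\Omega$ be the event
\[
\|\xi\|^2\le Md,\qquad \|B\|\le1,\qquad T\,\tb^\top\Lambda^{-1}\tb\le M(1+\nu^2).
\]
By Propositions~\ref{prop:crude} and~\ref{prop:overlap} and Theorem~\ref{thm:design}, $\Q_1(\Omega)\to1$. Note that
\begin{equation}\label{eq:norm}
\|\theta\|^2=\|\tb\|^2-2\sigma z\,(\tb^\top\Lambda^{-1}\tb)^{1/2}+\sigma^2\xi^\top\Lambda^{-1}\xi .
\end{equation}
For data occurring in $\Omega$, the right side varies by at most $\varpi:=CM(\beta+d)/n$ over the ball $\|\xi\|^2\le Md$. This ball has Gaussian measure at least $1/2$. Such data therefore belong to
\[
\Omega_0=\big\{\cH:\ \|B\|\le1,\ \varphi_\cH\text{ gives mass at least }1/2\text{ to }\{|\|\theta\|-1|\le\varpi\}\big\}.
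\]
By \eqref{eq:scales}, $d\varpi\to0$, so $\pi(r)/\pi(1)\to1$ uniformly for $|r-1|\le\varpi$. Integrating \eqref{eq:key} over these $r$ with $F=\mathbf 1_{\Omega_0}$ gives
\begin{equation}\label{eq:Z}
\E_0[\mathsf Z\mathbf 1_{\Omega_0}]\le C\varpi\,\pi(1).
\end{equation}

Now let $1\le r\le1+\varpi'$, where $\varpi'=\sigma/(d\sqrt{T+1})\le\varpi$. On $\Omega$, replacing $\theta$ by $r\theta$ moves $\xi$ by at most $1/d$. Consequently $\mathsf L(r\theta)\ge\mathsf L(\theta)/2$, and each left side in \eqref{eq:typical} changes by $O(1)$. Let $\mathcal B$ be the event that \eqref{eq:typical} fails with $C_1/2$ in place of $C_1$. Then
\[
\Q_1(\Omega,\ \eqref{eq:typical}\text{ fails})\le2\,\Q_r(\Omega_0\cap\mathcal B).
\]
By \eqref{eq:hw}, $\mathcal B$ has $\varphi_\cH$-measure at most $d^{-4}$ on $\Omega_0$ if $C_1$ is large. Averaging over $r$ and using \eqref{eq:key} and \eqref{eq:Z} bounds the left side by $C(\varpi/\varpi')d^{-4}\le CMd^{-3/2}\to0$. This proves the claim.

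We have $\|U^\top h\|^2=1-(h^\top\ts)^2=\|\zeta\|^2-(h^\top\zeta)^2$, so $Q=\xi^\top(I+B)\xi-n\alpha z^2$. Since $\tr B=Y-1$, \eqref{eq:typical} and Theorem~\ref{thm:design} give
\begin{equation}\label{eq:Q}
Q=R^2+Y+O_p\big(\log d+\sqrt{\nu\log d}\,\big).
\end{equation}
They also give $\vartheta^\top B\vartheta=O_p(1/\beta+\sqrt{\log d/d}\,)$, because $R^2\vartheta^\top B\vartheta=\xi^\top B\xi+O(|z|R+z^2)$.

\paragraph{Step 4: the law of $R^2$.}
Put $\varrho=(R^2-m)/\sqrt{2m}$. Let $\mathcal G$ be the set of triples $(\cH,z,\vartheta)$ satisfying
\[
\|B\|\le1,\qquad|z|\le d^{1/4},\qquad|\vartheta^\top B\vartheta|\le\beta^{-1/2}+d^{-1/3}.
\]
By Step 3, $\Q_r(\mathcal G,\ |\varrho|\le\log d)\to1$ whenever $r\to1$.

Fix a triple in $\mathcal G$, and regard $\|\theta\|^2$ as a function of $s=R^2\in[m/2,2m]$. The linear term in \eqref{eq:norm} does not involve $s$. Hence, uniformly,
\begin{equation}\label{eq:slope}
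\partial_s\|\theta\|^2=\frac{\sigma^2}n\big(1+\vartheta^\top B\vartheta+O(|z|/\sqrt s)\big)=\frac{\sigma^2}n(1+o(1)).
\end{equation}
So $\|\theta\|=r$ has at most one solution $s_r$ in this interval. Restrict $\Q_r$ to $\mathcal G\cap\{R^2\in[m/2,2m]\}$. By \eqref{eq:key} and the co-area formula, the triple then has density
\begin{equation}\label{eq:density}
\frac{2r}{\pi(r)}\cdot\frac{f_m(s_r)}{\partial_s\|\theta\|^2\big|_{s=s_r}}
\end{equation}
with respect to a measure that does not depend on $r$. Here $f_m$ is the $\chi^2_m$ density.

Fix $\gamma\in\R$ and take $r^2=1+\gamma\sqrt{2m}\,\sigma^2/n$. Since $d^{3/2}/n\to0$, we have $r\to1$ and $\pi(r)/\pi(1)\to1$. Let $\mathcal G_1$ consist of the triples in $\mathcal G$ for which $s_1$ exists and $|s_1-m|\le2\sqrt{2m}\log d$. On $\mathcal G_1$, \eqref{eq:slope} gives $s_r=s_1+\gamma'\sqrt{2m}$, with $\gamma'=\gamma+o(1)$ uniformly. By \eqref{eq:slope} again, the event $\mathcal A=\mathcal G_1\cap\{R^2\in[m/2,2m]\}$ has probability tending to one under both $\Q_1$ and $\Q_r$.

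Uniformly for $|x|\le3\log d$, $\ \log f_m(m+\sqrt{2m}\,x)=\log f_m(m)-x^2/2+o(1)$. Taking the ratio of the densities \eqref{eq:density} at $r$ and at $1$, we obtain
\[
1-o(1)=\Q_r(\mathcal A)=(1+o(1))\,\E_{\Q_1}\big[e^{-\gamma'\varrho-\gamma^2/2};\,\mathcal A\big].
\]
The same statement for $\pm(|\gamma|+1)$ gives uniform integrability. Hence $\E_{\Q_1}[e^{-\gamma\varrho};\mathcal A]\to e^{\gamma^2/2}$ for every $\gamma$. It follows that $\varrho\xrightarrow{d}\mathcal N(0,1)$, that is,
\begin{equation}\label{eq:chi}
d_K(R^2,\chi^2_m)\to0 .
\end{equation}

\paragraph{Step 5: sufficiency.}
Put $S'=R^2\mathsf B$. By independence and \eqref{eq:chi}, $d_K(S',\chi^2_k)\to0$. By \eqref{eq:Q} and Theorem~\ref{thm:design},
\[
\log(S/S')=O_p(1/\beta+\log d/d),
\]
which is $o_p(k^{-1/2})$ when $\beta\gg\sqrt k$. The density of $\log\chi^2_k$ is at most $C\sqrt k$. So $d_K(S,\chi^2_k)\to0$, and \eqref{eq:radial} finishes this direction.

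\paragraph{Step 6: necessity.}
Suppose that $\sup_{t\ge T}\err_t(V)\to0$ while $\beta=O(\sqrt k)$ along a subsequence. On that subsequence $k\to\infty$, $\nu\ge c\sqrt d$, and $\varkappa:=\sqrt{k/2}\,\nu/m$ is bounded away from zero. Fix $J$. The limits below are uniform over $t\in[T,2^JT]$, because they hold along every sequence of such $t$.

Both $Z_t=\sqrt{k/2}\log(S_t/k)$ and $Z_t'=\sqrt{k/2}\log(S_t'/k)$ converge in law to $\mathcal N(0,1)$. The first does so by \eqref{eq:radial}, and the second by \eqref{eq:chi}. The remainder in \eqref{eq:Q} is $o_p(\nu)$, and $\nu/m\to0$. Therefore
\[
Y_t/\nu=(Z_t-Z_t')/\varkappa+o_p(1).
\]
Truncate $Z_t$ and $Z_t'$ at a slowly diverging level. This gives variables $Y_t'$ with
\[
Y_t/\nu-Y_t'=o_p(1),\qquad \E Y_t'\to0,\qquad \E Y_t'^2\le C_0,
\]
where $C_0$ does not depend on $J$. By Proposition~\ref{prop:level}, $\sup_t|Y_t|/\nu=O_p(1)$ on the window. So $Y_t/\nu-Y_t'\to0$ in $L^1$ on events of probability arbitrarily close to one.

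Consequently $\overline Y=J^{-1}\sum_{T\le t<2^JT}Y_t'/t$ differs by $o_p(1)$ from the average in Proposition~\ref{prop:lower}. It satisfies $\E\overline Y\to0$ and $\E\overline Y^2\le C_0$. That proposition and Cauchy--Schwarz give
\[
\E\overline Y\le-c(c-2\delta)+M_\delta/J+\sqrt{2\delta C_0}+o(1).
\]
The right side stays below a negative constant if we first take $\delta$ small and then $J$ large. This is a contradiction. \qed

\paragraph{Proof of Corollary~\ref{cor:sets}.}
The triangle inequality gives $\big|\sqrt T\,\widehat\sigma-(\sum_t\epsilon_t^2)^{1/2}\big|\le\sqrt{W_T}$. So $\widehat\sigma/\sigma=1+O_p(\sqrt{d/T})=1+o_p(d^{-1/2})$, and we may replace $\widehat\sigma$ by $\sigma$.

If $d\to\infty$, then $W_T/\sigma^2=R^2+z^2$ is within $o(1)$ of $\chi^2_d$ in Kolmogorov distance, by \eqref{eq:typical} and \eqref{eq:chi}. For constant $d$ this is shown at the end of Appendix~\ref{app:general}. Finally,
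\[
n\|\that-\ts\|^2/\sigma^2=Q\,(1+O_p(d/n)),\qquad d/n=o(d^{-1/2}).
\]
The second claim thus follows from Theorem~\ref{thm:main} with $V=U$. \qed

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

The hypotheses imply Assumption~\ref{as:horizon} and $\nu^2+\omega_T=o(1/d)$. We again drop the index $T$.

\paragraph{Step 1: contrasts are approximate eigenvectors.}
Let $u_1$ be a leading unit eigenvector of $\Lambda$. Then
\[
\alpha\ge\frac1{T+1}+\sin^2\angle(u_1,h)\Big(\frac1{\lambda_2}-\frac1{T+1}\Big).
\]
Theorem~\ref{thm:design} gives $\lambda_2/n\to1$, so Proposition~\ref{prop:overlap} yields $\sin^2\angle(u_1,h)=o_p(n/(dT))$. Also $\sin^2\angle(h,\ts)\le\|\zeta\|^2=O_p(d/n)=O_p(\nu^2n/T)$. Hence $(x^\top u_1)^2=o_p(n/(dT))$, uniformly over unit vectors $x\perp\ts$. Using Theorem~\ref{thm:design} once more,
\begin{equation}\label{eq:eigvec}
\|(\Lambda-nI)x\|^2_{\Lambda^{-1}}\le(x^\top u_1)^2\lambda_1+\max_{i\ge2}\frac{(\lambda_i-n)^2}{\lambda_i}=o_p(n/d).
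\end{equation}

\paragraph{Step 2: martingale approximation.}
We have $V^\top\eta=V^\top\Lambda\zeta$ and $W=O_p(d)$. By Cauchy--Schwarz and \eqref{eq:eigvec},
\[
\sqrt n\,V^\top\zeta=V^\top\eta/\sqrt n+o_p(1),\qquad V^\top\Lambda V/n\to I_k\ \text{ in probability}.
\]
The conditional covariances of the increments of $V^\top\eta/\sqrt n$ therefore sum to $\sigma^2I_k+o_p(1)$. Their conditional fourth moments sum to at most $C\tr(V^\top\Lambda V)/n^2=o_p(1)$. The martingale central limit theorem \citep[Corollary 3.1]{hall1980} gives $V^\top\eta/\sqrt n\xrightarrow{d}\mathcal N(0,\sigma^2I_k)$. Since $V^\top(\that-\ts)=V^\top\zeta/\|\tb\|$ and $\|\tb\|\to1$, the theorem follows. \qed

For Corollary~\ref{cor:sets} with constant $d$, put $\Sigma=T\ts\theta^{\star\top}+nUU^\top$. Then \eqref{eq:eigvec} and $\tr\Lambda=T+d$ give $\Sigma^{-1/2}\Lambda\Sigma^{-1/2}\to I_d$. The same limit theorem, applied to $\Sigma^{-1/2}\eta$, gives $W/\sigma^2\xrightarrow{d}\chi^2_d$.

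\section{Proof of Theorem~\ref{thm:design} and Propositions~\ref{prop:crude}--\ref{prop:lower}}

A \emph{block} is an interval $[N,2N)$ with $N=2^p\in[t_0,T]$. On each block we use probabilistic bounds with failure probability $c\delta(1+\log(2T/N))^{-2}$. These probabilities sum to a small multiple of $\delta$, and the resulting losses are absorbed by $\psi_N$.

\subsection{Orders of magnitude (proof of Proposition~\ref{prop:crude})}

\paragraph{Step 1: burn-in.}
By Lemma~\ref{lem:kkt}(i) and \eqref{eq:rec},
\[
\frac{t\beta^2}{(\ell_t+\beta^2)^2}\le\sum_{s<t}w_s^2\le2\log\det\Lambda_t\le2d\log(1+t).
\]
So $\ell_t\ge c(\beta^2+d)\log^{3/2}T$ for $t\ge t_0/2$. Lemma~\ref{lem:conc}(i) with $\Sigma=I$ gives $W_t\le Cd\log T$ for $t\le2T$. Hence, uniformly on $[t_0/2,2T]$,
\begin{equation}\label{eq:burn}
\beta^2/\ell_t\to0,\qquad\|\zeta_t\|\to0,\qquad\beta w_t\to0,\qquad\rho_t\to1,\qquad\|\tb_t\|\to1 .
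\end{equation}

\paragraph{Step 2: reduction to one sequence.}
Put $H_t(K)=\log\det(I+\Lt_t/K)$. For dyadic $N\in[t_0,2T]$, let $y_N=1+H_N(n_N)/d$. Since $w_s\ge\beta/(2\ell_s)$ on $[N/2,N)$,
\[
\frac{\beta^2N}8\le\sum_{N/2\le s<N}\ell_s^2w_s^2\le2\sum_{i=1}^d\ \sum_{N/2\le s<N}\ell_s^2\log\frac{\lambda_{s+1,i}}{\lambda_{s,i}} .
\]
The inner sum is at most $\ell_N^2\log(4d)$ for $i=1$. For $i\ge2$ it is at most
\[
\int_0^{\lambda_{N,i}}\min(\ell_N,\lambda)^2\,\frac{d\lambda}\lambda=\ell_N^2\Big(\frac12+\log\frac{\lambda_{N,i}}{\ell_N}\Big).
\]
As $\log\det(\Lt_N/\ell_N)\le dy_N+m\log X_N$, we get $X_N^2\le C(y_N+\log_+X_N)$. Thus
\begin{equation}\label{eq:y1}
X_N^2\le Cy_N,\qquad\log\det(\Lt_N/\ell_N)\le Cdy_N,\qquad\sum_{N\le s<2N}w_s^2\le Cd(y_N+y_{2N}).
\end{equation}
The last bound holds because the sum is at most $2\log(4d)+2\log\det(\Lt_{2N}/\ell_N)$.

Next apply Lemma~\ref{lem:conc}(i) to all the matrices $\Sigma=2^in_TI+2^jT\ts\theta^{\star\top}$, $i,j\in\mathbb Z$, with $x=|i|+|j|+\log(C/\delta)$. Put
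\[
\gamma_N=1/(\theta^{\star\top}\Lambda_N^{-1}\ts)=\det\Lambda_N/\det\Lt_N,
\]
and choose $i,j$ with $2^in_T\in(\ell_N/2,\ell_N]$ and $2^jT\in(\gamma_N/2,\gamma_N]$. Then $\Sigma\preceq2\Lambda_N$, so $\Sigma_N\preceq3\Lambda_N$. Also $\det\Sigma\ge2^{-d}\ell_N^m\gamma_N$, so $\log(\det\Sigma_N/\det\Sigma)\le Cdy_N$.

To bound the indices, note that $|\log X_N|\le Cy_N$ and $(N/d)e^{-Cdy_N}\le\gamma_N\le N+1$. Thus $|i|+|j|\le Cdy_N+\psi_N$, and we obtain $W_N\le\psi_Ndy_N$. The recursion for $W$ in \eqref{eq:rec} and Lemma~\ref{lem:conc}(ii)--(iii) now give
\begin{equation}\label{eq:y2}
\mathcal W_N:=d+\max_{N\le s\le2N}W_s+\sum_{N\le s<2N}e_s^2\le\psi_Nd(y_N+y_{2N}).
\end{equation}

\paragraph{Step 3: Fourier expansion of the path.}
On a block, use the orthonormal cosine basis
\[
c_0(s)=N^{-1/2},\qquad c_j(s)=\sqrt{2/N}\cos\big(\pi j(s-N+\tfrac12)/N\big),\quad 1\le j<N.
\]
Its tail sums $\Psi_j(s)=\sum_{s<s'<2N}c_j(s')$ satisfy $|\Psi_j|\le C\sqrt N/(1+j)$. Put $f_j=\sum_sc_j(s)\zeta_s$, so that $\sum_s\zeta_s\zeta_s^\top=\sum_jf_jf_j^\top$. Summation by parts gives
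\[
f_j=\mathbf 1_{\{j=0\}}\sqrt N\,\zeta_N+\sum_s\Psi_j(s)\,\frac{(\epsilon_{s+1}-e_s)\,v_s}{1+w_s^2}.
\]
By \eqref{eq:rec}, $\sum_sv_sv_s^\top/(1+w_s^2)\preceq\Lambda_N^{-1}\preceq I/\ell_N$. Bound the part containing $e_s$ by Cauchy--Schwarz, and the martingale part by its conditional second moment. This yields
\[
\|f_j\|^2\le\frac{CN}{(1+j)^2\ell_N}(\mathcal W_N+dZ_j),\qquad Z_j\ge0,\quad\E[Z_j\mid\F_N]\le1 .
\]

Let $\Upsilon(x)=\min(x,\sqrt x)$, so that $\sum_{j\ge0}\log(1+x/(1+j)^2)\le C\Upsilon(x)$. We use subadditivity of the log-determinant over $j$. For the terms with $Z_j$, apply the conditional Jensen and Markov inequalities at each level $K=2^qn_N$, $q\ge0$, with a further factor $(1+q)^{-2}$ in the failure probability. We have $Nd/(\ell_NK)\le\nu^2X_N2^{-q}$ and $(1+q)^22^{-q/2}\le C2^{-q/3}$. Therefore, for all $K\ge n_N$,
\begin{equation}\label{eq:path}
\log\det\Big(I+K^{-1}\sum_{N\le s<2N}\zeta_s\zeta_s^\top\Big)\le\psi_N\Big(\frac{n_N}K\Big)^{1/3}\Upsilon\big(\nu^2X_N\mathcal W_N/d\big).
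\end{equation}

\paragraph{Step 4: closing the estimates.}
By Lemma~\ref{lem:kkt}(i), \eqref{eq:burn} and $U^\top h=U^\top\zeta/\|\tb\|$,
\begin{equation}\label{eq:split}
\Lt_t\preceq\Lt_{t_0}+U^\top\sum_{t_0\le s<t}\big(2\mu_s^2v_sv_s^\top+4\zeta_s\zeta_s^\top\big)U .
\end{equation}
Here $\tr\Lt_{t_0}\le2t_0$ and $\mu_s^2\|v_s\|^2\le\beta w_s$. Hence
\begin{equation}\label{eq:H}
H_t(K)\le d\log\Big(1+\frac{2t_0}{dK}\Big)+\frac{2\beta}K\sum_{t_0\le s<t}w_s+4\Gamma_t(K).
\end{equation}
Take $t$ dyadic and $K=n_t$. The first term is at most $d\psi_t$, since $\omega_t\le\sqrt{T/t}$. Bound the second by Cauchy--Schwarz and \eqref{eq:y1}. Bound the third by \eqref{eq:y1}--\eqref{eq:path} and $\nu\le d$. The result is
\[
y_t\le\psi_t+\sum_{t_0\le N<t}\psi_N(N/t)^{1/6}(y_N+y_{2N})^{3/4},
\]
with the sum over dyadic $N$. Write the envelope in this display as $C_2L_t^{C_2}$, where $L_t=1+\log(2T/t)$, and put $y^*=\max_ty_t/L_t^{4C_2}$. Then $y^*\le C(1+(y^*)^{3/4})$. So $y^*\le C$, that is, $y_t\le\psi_t$.

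Now \eqref{eq:y1}--\eqref{eq:path} and monotonicity of $\Lambda_t$ give $\ell_t\ge n_t/\psi_t$ and the bound by $\psi_td$. They also give $\Gamma_t(K)\le\psi_t\nu_*(n_t/K)^{1/3}$ for $K\ge n_t$. Taking traces in \eqref{eq:split} and using \eqref{eq:scales},
\[
\tr\Lt_t\le2t_0+\psi_t\big(\beta\sqrt{dt}+dt/n_t\big)\le\psi_t\,t\omega_t/d .
\]
Finally, suppose $\omega_t\le d$. For $K=\psi_tn_t$ with a large enough envelope, \eqref{eq:H} gives $H_t(K)\le m/2$. Since $H_t(K)\ge m\log(1+\ell_t/K)$, we get $\ell_t\le K$. \qed

\subsection{Creation of outliers (proof of Proposition~\ref{prop:overlap})}

\paragraph{Step 1: a Lyapunov function.}
Put $A_t=\tau\,\tb^\top\Lambda^{-1}\tb-1=\|\tb\|^2(\tau\alpha-1)+O(\|\zeta\|)$. By Lemma~\ref{lem:kkt}(ii), $0\le\tau\alpha-1\le\rho\tau\hat b$. Let $g=\tb^\top\Lambda_+^{-1}v$ and $q=v^\top\Lambda_+^{-1}v$. By \eqref{eq:rec},
\[
A_{t+1}-A_t=\|\tb\|^2\Big(\alpha-\frac{(\tau+1)b^2}{1+w^2}\Big)+(\tau+1)(2\kappa g+\kappa^2q).
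\]
The first bracket is at most
\begin{align*}
\rho b-\tau b^2+\tau b^2w^2&=-\hat b/\rho-\tau\hat b^2+(\rho-1/\rho)b+\tau b^2w^2\\
&\le-(1-o(1))(\hat b+\tau\hat b^2)+C\beta w/\tau ,
\end{align*}
where we used $b\le\hat b+1/\tau$, $\rho-1/\rho\le2\beta w$ and \eqref{eq:burn}. Since $1-(\tau/(\tau+1))^{3/4}\le3/(4\tau)$, it follows that
\begin{multline}\label{eq:lyap}
(\tau+1)^{3/4}A_{t+1}-\tau^{3/4}A_t\\
\le(\tau+1)^{3/4}\Big[-\frac{\hat b+\tau\hat b^2}5+\frac{C(\beta w+\|\zeta\|)}\tau\Big]+(\tau+1)^{7/4}(2\kappa g+\kappa^2q).
\end{multline}

\paragraph{Step 2: the noise terms.}
We have $q\le w^2/\ell^2$. By Lemma~\ref{lem:kkt}(iii) and $\|v\|^2\le\ell^{-2}$,
\[
\ell|g|\le C(\hat b+b\ell/\tau+b/\ell)\le C(\hat b+u/\tau),\qquad u:=\ell/\tau+1/\ell .
\]
Proposition~\ref{prop:crude} and $\ell\le\tr\Lt$ give $u\le\min(2,\psi_t\omega_t)$.

Consider an initial segment of a block $[N,2N)$, and let $c_1$ be a small constant. Bound the terms containing $eg$ by Young's inequality. Bound those containing $\epsilon g$ by Lemma~\ref{lem:conc}(ii), applied after multiplying by $c_1\ell_N^2$. Bound those containing $\epsilon^2w^2$ by Lemma~\ref{lem:conc}(iii). This gives
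\begin{align*}
\sum(\tau+1)^{7/4}(2\kappa g+\kappa^2q)
&\le CN^{7/4}\Big[c_1\ell_N^2\sum g^2+\frac{\psi_N+\sum(e^2+w^2)}{c_1\ell_N^2}\Big]\\
&\le\frac1{10}\sum(\tau+1)^{3/4}\tau\hat b^2+\psi_NN^{3/4}(\nu^2+\omega_N).
\end{align*}
By Proposition~\ref{prop:crude} and \eqref{eq:scales}, both $\|\zeta\|$ and $\sum\beta w/\tau$ are at most $\psi_N(\nu^2+\omega_N)$ on the block.

\paragraph{Step 3: summation.}
Initially $A_{t_0}\le2t_0/\ell_{t_0}\le\psi_{t_0}\omega_{t_0}$. The quantity $N^{3/4}\omega_N$ is proportional to $N^{1/4}$, so the block errors sum geometrically. Summing \eqref{eq:lyap} from $t_0$ yields
\[
(t+1)^{3/4}A_t+\frac1{10}\sum_{t_0\le s<t}s^{3/4}(\hat b_s+s\hat b_s^2)\le\psi_tt^{3/4}(\nu^2+\omega_t).
\]
This proves the first claim. With Cauchy--Schwarz it gives $\sum_{\mathcal I_t}\hat b_s\le\psi_t\Upsilon(\nu^2+\omega_t)\le\psi_t\cE_t$. \qed

\subsection{Mass of the outliers (proof of Proposition~\ref{prop:mass})}

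Proposition~\ref{prop:crude} gives $\Phi_t\le\psi_td$. We may therefore assume that $\omega_t\le d/\psi_t$, for as large an envelope as we like. Put $K=\ell_t$. By the two-sided bound on $\ell$, there is then a time $t'\ge\max(t_0,t/\psi_t)$ with $9\ell_{t'}\le K$. The trace bound gives $\lambda_{s,1}\ge s(1-\psi_t\omega_t/d)\ge s/2$ for $s\in[t',t]$.

We freeze the level $K$ and follow $\sum_i\phi_+(\lambda_{s,i}/K)$, where $\phi_+(x)=\phi(\max(x,1))$.

\paragraph{Step 1: the value at time $t'$.}
Let $G=\sum_{s<t'}U^\top h_sh_s^\top U$. Lemma~\ref{lem:dom} and interlacing give $\lambda_{t',i+1}\le K+2\lambda_i(G)$. Since $K\ge n_t/\psi_t$,
\[
\sum_{i\ge2}\phi_+(\lambda_{t',i}/K)\le\log\det(I+2G/K)\le2t_0/K+4\Gamma_t(K)\le\psi_t\cE_t .
\]

\paragraph{Step 2: the increments.}
For $s<t$ and $\lambda\ge\ell_s$ we have $\mu_s\le\min(K,\lambda)$, so
\[
\frac d{d\lambda}\phi_+(\lambda/K)=\frac{(1-K/\lambda)_+}\lambda\le\frac1\lambda-\frac{\mu_s}{\lambda^2}.
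\]
Integrate over $[\lambda_{s,i},\lambda_{s+1,i}]$ and sum over all $i\ge1$. By \eqref{eq:rec} and Lemma~\ref{lem:kkt}(ii), the total increment in one round is at most
\[
\log(1+w^2)-\frac{\mu\|v\|^2}{1+w^2}\le w^4+\frac b\rho\le w^4+\hat b+\frac1{s+1}.
\]
By Propositions~\ref{prop:crude} and~\ref{prop:overlap} and $w^4\le w^2/\ell$, these bounds sum over $[t',t)$ to at most $\log(t/t')+\psi_t\cE_t$. The term $i=1$ alone increases by at least
\[
\log(\lambda_{t,1}/\lambda_{t',1})-K/\lambda_{t',1}\ge\log(t/t')-\psi_t\omega_t .
\]
Subtracting this and adding Step 1 gives $\Phi_t\le\psi_t\cE_t$. \qed

\subsection{Level of the bulk (proof of Proposition~\ref{prop:level} and Theorem~\ref{thm:design})}

Put $D_t=\sum_{i\ge2}(1-\ell_t/\lambda_{t,i})$. Since $\phi(x)\ge(1-1/x)^2/2$ for $x\ge1$,
\begin{equation}\label{eq:D}
D_t^2/m\le\sum_{i\ge2}(1-\ell_t/\lambda_{t,i})^2\le2\Phi_t .
\end{equation}

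\paragraph{Step 1: a functional that increases by about $\beta^2$ per round.}
Define
\[
\Theta(\Lambda,l)=l^2\Big[\frac m2+\sum_{i\ge2}\Big(3\log\frac{\lambda_i}l+\frac{2l}{\lambda_i}-2\Big)\Big].
\]
Then $\partial_l\Theta=6l\sum_{i\ge2}\phi(\lambda_i/l)$ and $\Theta(\Lambda_t,\ell_t)=\ell_t^2(m/2+D_t+3\Phi_t)$. Updating the matrix with the level fixed changes $\Theta$ by
\[
\ell^2\Big[3\log(1+w^2)-\frac{2\ell\|v\|^2}{1+w^2}+O(1/\lambda_1)\Big]=\beta^2+O\big(\ell^2(b+w^4)+\beta^4/\ell\big).
\]
Here we used the following consequences of Lemma~\ref{lem:kkt}:
\[
w^2-b\le\ell\|v\|^2\le w^2,\qquad 1/\lambda_1\le2b,\qquad \beta^2-2\beta^4/\ell\le\ell^2w^2\le\beta^2+2\ell^2b .
\]
Updating the level afterwards adds an amount between $0$ and $3(\ell_+^2-\ell^2)(\Phi_++d/\ell)$.

Sum these changes from $t_1=\lceil T/d^2\rceil$ to $t$. On this range $\omega_s\le d$, so $\ell_s\le\psi_sn_s$. By Propositions~\ref{prop:crude}--\ref{prop:mass} and \eqref{eq:scales}, the errors on a block are at most $\psi_Nn_N^2(1+\cE_N)$. These sum to at most $Cn_T^2(1+\cE_T)$. The initial terms $\Theta(\Lambda_{t_1},\ell_{t_1})$ and $\beta^2t_1$ are at most $\psi_{t_1}dn_{t_1}^2\le Cn_T^2$. Since $\beta^2t=n_t^2(m/2+1)$, we obtain
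\[
m/2+D_t+3\Phi_t=X_t^2\big(m/2+O(1+\cE_T)\big).
\]
The ratio $X_t$ is bounded above and away from zero. With \eqref{eq:D} and $\Phi_t\le C\cE_T$, this gives
\begin{equation}\label{eq:X}
X_t=1+D_t/m+O\big((1+\cE_T)/m\big).
\end{equation}

The bound on $(X_t-1)^2$ follows from \eqref{eq:D}, \eqref{eq:X} and $\cE_T\le d$. The Frobenius bound then follows from $n_t/\lambda_{t,i}=X_t\ell_t/\lambda_{t,i}$ and \eqref{eq:D}. For the two remaining bounds, insert \eqref{eq:X} into
\[
Y_t=X_t(m-D_t)-m+O(1),\qquad\log\frac{\det\Lambda_t}{t\,n_t^m}=\Phi_t+D_t-m\log X_t+O(1).
\]
In both, the terms linear in $D_t$ cancel, and $D_t^2/m\le2\Phi_t$.

\paragraph{Step 2: bounded dimension.}
We may take $d$ constant. Fix $\gamma\in(0,1)$ and work on $[\gamma T,T]$, where $\cE_t\to0$ uniformly. There $x_t=\ell_t^2/(\beta^2t)$ stays in a compact subset of $(0,\infty)$. Propositions~\ref{prop:crude} and~\ref{prop:mass} give
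\[
\log\det\Lambda_t=\tfrac m2\log(\beta^2x_t)+(\tfrac m2+1)\log t+o(1).
\]
We have $w^2\ge\max\{\beta^2/(\ell+\beta^2)^2,1/\tau\}$. For any fixed $\gamma'\in(0,1)$, Lemma~\ref{lem:kkt}(iv) shows that either $w\le\beta/((1-\gamma')\ell)$ or $w^2\le1/\tau+(\hat b+\beta w/\tau)/\gamma'$. By Proposition~\ref{prop:overlap}, therefore,
\[
\sum_{\gamma T\le t<T}\big|\log(1+w_t^2)-\max(1/x_t,1)/t\big|\to0 .
\]
So, as a function of $\log t$, the process $\log x_t$ satisfies the integral form of
\[
\tfrac m2(\log x)'=\max(1/x,1)-\tfrac m2-1
\]
up to a uniform $o(1)$. By Gr\"onwall's inequality it is within $o(1)$ of the solution with the same initial value. The equation is $x'=\frac2m\max(1,x)-(1+\frac2m)x$. Its right side has slope at most $-1$ and vanishes at $2/(d+1)$. Thus $|x_T-2/(d+1)|\le\gamma\psi_{\gamma T}+o(1)$. Letting $\gamma\to0$ gives $X_T\to1$. \qed

\paragraph{Proof of Theorem~\ref{thm:design}.}
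We have $\cE_T=o(d)$. Treating bounded and diverging $d$ separately, Proposition~\ref{prop:level} gives $(X_T-1)^2=O_p(\cE_T/d)+o_p(1/d)$. In particular $X_T\to1$. The first displayed bound is part of Proposition~\ref{prop:level}. The second follows from $|n_T/\lambda_{T,i}-1|\le|X_T-1|+X_T\sqrt{2\Phi_T}$ and Proposition~\ref{prop:mass}. \qed

\subsection{The lower bound (proof of Proposition~\ref{prop:lower})}

Here $\nu\to\infty$ and $\nu/d=1/\beta\to0$. Steps 1 and 2 show that, for $N=2^jT$ with $j$ fixed and $T$ large,
\begin{equation}\label{eq:blower}
\mathbb P\Big(\sum_{N\le t<2N}b_t\ge c\nu\Big)\ge c ,
\end{equation}
where $c>0$ does not depend on $j$. Step 3 converts this into a statement about $Y_t$.

\paragraph{Step 1: a quadratic form pushed up by the noise.}
Let $S$ be the first $t\in[N,2N)$ at which one of the bounds
\[
\tfrac12\le X_t\le2,\quad\|\zeta_t\|\le\tfrac12,\quad\sum_{s=N}^t(w_s^2+e_s^2)\le Md,\quad\sum_{s=N}^tb_s\le M\nu,\quad\sum_{s=N}^tb_s^2\le\frac{M\nu^2}N
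\]
fails, and let $S=2N$ if there is none. This is a stopping time. Apply Propositions~\ref{prop:crude}--\ref{prop:level} with horizon $2N$. For a suitable constant $M$, with probability at least $1/2$ we have $S=2N$ and
\[
\tr\Lambda_N^{-2}-\tr\Lambda_{2N}^{-2}=(1+o(1))\frac m{2n_N^2}\ge\frac{c\nu^2}N .
\]
With $q=v^\top\Lambda_+^{-1}v$, \eqref{eq:rec} gives $\tr\Lambda^{-2}-\tr\Lambda_+^{-2}\le3q$. In Steps 1 and 2 all sums run over $N\le t<S$, and we have shown that
\begin{equation}\label{eq:qsum}
\E\sum q\ge c_2\nu^2/N .
\end{equation}
Before time $S$ we have $|e|\le1/2$, $\rho\le2$, $w^2\le1/\ell\to0$ and $\ell^{-2}\asymp\nu^2/(dN)$.

Let $L\ge8$ be a constant, to be chosen below. Define
\[
F(\Lambda,l)=\Lambda^{-1}+L(\Lambda^{-1}-l\Lambda^{-2}),\qquad F=F(\Lambda,\ell),\qquad F'=F(\Lambda_+,\ell).
\]
Put $G_t=\tb^\top F\tb$, so that $\alpha/4\le G_t\le CL\alpha$. Consider the increment at a fixed level,
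\[
\Delta=\tb_+^\top F'\tb_+-G_t=\tb^\top(F'-F)\tb+2\kappa\,\tb^\top F'v+\kappa^2v^\top F'v .
\]
By \eqref{eq:rec},
\[
(1+w^2)(F'-F)=-(1+L)vv^\top+L\ell\big(\Lambda^{-1}vv^\top+vv^\top\Lambda^{-1}\big)-\frac{L\ell\|v\|^2}{1+w^2}\,vv^\top .
\]
Lemma~\ref{lem:kkt}(iii) now gives $(1+w^2)\,h^\top(F'-F)h\ge(L-1-Lw^2)b^2-2L\alpha b$. It also gives $|h^\top Fv|\le(b+L\alpha)/\ell$ and $|h^\top(F'-F)v|\le CLbw^2/\ell$. For large $T$, with $c,C$ independent of $L$, we conclude that
\begin{gather*}
cLb^2-CL\alpha^2\le\tb^\top(F'-F)\tb\le CLb^2,\\
|\tb^\top F'v|\le C(b+L\alpha)/\ell,\qquad q\le v^\top F'v\le CLw^2/\ell^2 .
\end{gather*}
Take conditional expectations, and absorb the term $|e|(b+L\alpha)/\ell$ by Young's inequality. This yields
\begin{equation}\label{eq:moments}
\E[\Delta\mid\F_t]\ge\frac{\sigma^2q}4-CL^3\alpha^2-\frac{Ce^2}{L\ell^2},\qquad
\E[\Delta^2\mid\F_t]\le C_L\Big(b^4+\frac{b^2}{\ell^2}+\frac{w^4}{\ell^4}\Big).
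\end{equation}

\paragraph{Step 2: the form cannot stay small.}
Let $x_0=c_3\nu/N$, with $c_3\in(0,1)$ to be chosen. Put $f(x)=-x_0^2/(x_0+x)$ and $p=f'(G_t)\in(0,1]$. Since $G_t+\Delta\ge0$,
\[
f(G_t+\Delta)-f(G_t)\ge p\,(\Delta-\Delta^2/x_0).
\]
To account for the change of level, note that $G_t+\Delta\le(1+L(\ell_+-\ell)/\ell)\,G_{t+1}$. As $f$ is concave and $xf'(x)\le x_0$,
\[
f(G_t+\Delta)\le f(G_{t+1})+Lx_0(\ell_+-\ell)/\ell .
\]
We have $|f|\le x_0$ and $\sum(\ell_+-\ell)/\ell\le C$. Summation therefore gives $\E\sum p(\Delta-\Delta^2/x_0)\le CLx_0$.

Now use \eqref{eq:moments}, together with $p\alpha^2\le Cx_0^2$ and $pb^4\le p\alpha b^2/\ell\le Cx_0b^2/\ell$. The second-moment terms contribute at most
\[
C_L\Big(\frac1{n_N}+\frac1{x_0n_N^2}\Big)\frac{M\nu^2}N+\frac{C_LMd}{x_0n_N^5}=o(\nu^2/N),
\]
because $1/(x_0n_N^2)\le\nu/(c_3d)\to0$. Hence
\[
\E\sum pq\le C\Big(L^3c_3^2+\frac ML+o(1)\Big)\frac{\nu^2}N .
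\]
Choose $L$ large and then $c_3$ small. With \eqref{eq:qsum}, we get $\E\sum(1-p)q\ge c_2\nu^2/(2N)$.

On the other hand, $1-p\le\min(1,2G_t/x_0)\le\min(1,CLb/x_0)$. Also $q\le(\beta^2/\ell^2+2b)/\ell^2$ by Lemma~\ref{lem:kkt}(ii). Therefore
\[
(1-p)q\le C\Big(\frac{L\beta^2}{x_0n_N^4}+\frac1{n_N^2}\Big)b\le\frac{CL}{c_3}\cdot\frac\nu N\,b .
\]
It follows that $\E\sum b\ge c\nu$. Since $b\ge0$ and $\sum b\le M\nu$, this proves \eqref{eq:blower}.

\paragraph{Step 3: the effect on $Y_t$.}
Sums now run over $T\le t<2^JT$. With probability tending to one, \eqref{eq:burn} holds and $X_t\in[0.9,1.1]$ throughout this window. Put
\[
b'=w^2-\ell\|v\|^2\ge0,\qquad b''=w^2-\frac{\beta^2}{\rho^2\ell^2}=\Big(1-\frac{\mu^2}{\ell^2}\Big)w^2\ge0 .
\]
By Lemma~\ref{lem:kkt}(ii), $b/\rho=b'+(\ell-\mu)\|v\|^2\le b'+b''$. Further,
\[
w^2=\frac{(d+1)X^2}{2t\rho^2}+b'',\qquad n_t\|v\|^2=X(w^2-b').
\]
Replacing $(d+1)/\rho^2$ by $m$ changes the sums below by $O_p(1)$, since $d\sum\beta w/t=O_p(\omega_T)$.

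We telescope $\log\det\Lambda_t$ and $Y_t$ using \eqref{eq:rec}. For the latter,
\[
Y_{t+1}-Y_t=\frac{m+Y_t}{2t}-n_t\|v\|^2+O(w^4+d/t^2).
\]
Proposition~\ref{prop:level} controls the values at the two endpoints, and we obtain
\begin{align}
\sum\Big[\frac m{2t}(X^2-1)+b''\Big]&=O_p(\nu),\label{eq:t1}\\
\sum\frac{Y_t}{2t}&=\sum\Big[\frac m{2t}(X^3-1)+X(b''-b')\Big]+O_p(\nu).\label{eq:t2}
\end{align}
The endpoint terms are bounded in probability uniformly in $J$, and all other errors are $o_p(\nu)$ for fixed $J$. Finally, $\tr\Lambda^{-1}\le d/\ell$ gives
\begin{equation}\label{eq:t3}
\sum\frac{Y_t}{2t}\le\sum\frac m{2t}(X-1)+o_p(\nu).
\end{equation}
Average \eqref{eq:t2} and \eqref{eq:t3} with weights $1/8$ and $7/8$, and subtract $5/8$ of the sum in \eqref{eq:t1} from the right side. The result is
\begin{align*}
\sum\frac{Y_t}{2t}&\le\sum\Big[\frac m{16t}(X-1)^2(X-3)-\frac{5-X}8\,b''-\frac X8\,b'\Big]+O_p(\nu)\\
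&\le-\frac1{10}\sum b+O_p(\nu).
\end{align*}
Let $\Xi$ be the fraction of the $J$ intervals $[2^jT,2^{j+1}T)$ on which the event in \eqref{eq:blower} occurs. Then $\E\Xi\ge c$ and $\sum b\ge c\nu J\Xi$, which proves the proposition. \qed

\section{Proof of auxiliary lemmas}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:kkt}}

The objective in \eqref{eq:ucb} is positively homogeneous with a positive maximum, so $\|a\|=1$. The Lagrange condition is $\rho a=h+\beta v/w$. In an eigenbasis of $\Lambda$ it reads
\[
h_i=\rho\,\delta_ia_i,\qquad\delta_i=1-\mu/\lambda_i .
\]
We claim that $\delta_d\ge0$. If $a_d\ne0$, changing the sign of $a_d$ preserves the bonus. Optimality then gives $h_da_d\ge0$, and the claim follows. If $a_d=0$, then $h_d=0$. Rotating $a$ towards the $d$-th eigenvector gives the objective a second derivative of $-\rho+\beta/(w\ell)$, which must be nonpositive. Thus $\mu\le\ell$ in both cases.

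It follows that $\mu^2\|v\|^2\le\mu w^2=\beta w/\rho$. As $\rho\le1+\beta w$, we also get $w(1+\beta w)\ge\beta/\ell$, and hence $w\ge\beta/(\ell+\beta^2)$. This proves (i). If $h\ne0$, comparison with the action $h$ gives $\rho\ge1$.

For (ii), the identity is the inner product of $a=h/\rho+\mu v$ with $v$. Since $0\le\delta_i\le1$, we have $h_ia_i\ge h_i^2/\rho$. So $\rho b\ge\alpha\ge1/\lambda_1\ge1/\tau$. Moreover $(1-\mu/\ell)w^2\le b$, so
\[
\ell^2w^2\le\mu^2w^2+2\ell^2(1-\mu/\ell)w^2\le\beta^2+2\ell^2b .
\]

For (iii), $h^\top\Lambda^{-1}v=\sum_ih_ia_i/\lambda_i^2$ has nonnegative terms and equals $(b-\alpha/\rho)/\mu$. This gives the lower bound and the upper bound by $b$. The numbers $h_ia_i/\lambda_i-h_i^2/(\rho\tau)$ are nonnegative and sum to $\hat b$. Therefore
\[
h^\top\Lambda^{-1}v\le\hat b/\ell+\alpha/(\rho\tau)\le\hat b/\ell+b/\tau .
\]
The last claim in (iii) follows from $0\le1-\ell/\lambda_i\le\delta_i$ and $\delta_ih_ia_i=h_i^2/\rho$.

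For (iv), write
\[
\frac b\rho=\sum_i\delta_ia_i^2\Big(\frac1{\lambda_i}-\frac1\tau\Big)+\frac{1-\mu w^2}\tau\ge\delta_d\Big(w^2-\frac1\tau\Big)+\frac{1-\beta w}\tau,
\]
and use $b/\rho\le\hat b+1/\tau$. \qed

\subsection{Proof of Lemma~\ref{lem:dom}}

Lemma~\ref{lem:kkt}(i) and \eqref{eq:rec} give $a_{s+1}a_{s+1}^\top\preceq2h_sh_s^\top+4\ell_s^2(\Lambda_s^{-1}-\Lambda_{s+1}^{-1})$. By summation by parts and $\Lambda_s^{-1}\preceq I/\ell_s$,
\[
\sum_{s<t}\ell_s^2(\Lambda_s^{-1}-\Lambda_{s+1}^{-1})\preceq I+\sum_{1\le s<t}\frac{\ell_s^2-\ell_{s-1}^2}{\ell_s}\,I\preceq2\ell_tI .
\]
Adding $\Lambda_0=I\preceq\ell_tI$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:conc}}

Part (i) is Theorem 1 of \citet{abbasi2011}. Parts (ii) and (iii) follow from the maximal inequality for nonnegative supermartingales and the conditional bounds
\[
\E\,e^{g\epsilon/(2\bar\sigma^2)}\le e^{g^2/(8\bar\sigma^2)},\qquad
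\E\,e^{g\epsilon^2/(4\bar\sigma^2)}\le(1-g/2)^{-1/2}\le e^{g/2},
\]
the second for $0\le g\le1$. \qed

\end{document}
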